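\documentclass[a4paper,11pt,oneside,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thm*}{Theorem}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{Local limit theorem on the whole range in deterministic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\nu$ be a probability on $\Z^d$ and let $\psi(n)\to\infty$. We prove that every aperiodic probability preserving system carries a function $f$ whose ergodic sums satisfy $\mu(S_n(f)=x)=\nu^{*n}(x)(1+O(\psi(n)/n))$ uniformly in all $x$, large deviations included. The same multiplicative estimate holds for any law on a standard Borel space and for every event which depends only on the unordered sample $f,\dots,f\circ T^{n-1}$. In a rigid system $\psi$ cannot be bounded. On the other hand, there is a zero entropy system in which the error can be made zero for all $n$.
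\end{abstract}
\maketitle

\section{Introduction}
Let $(X,\mathcal B,\mu,T)$ be a measure preserving transformation of a standard probability space which is aperiodic, meaning that its periodic points form a null set. Neither ergodicity nor invertibility is assumed. We construct functions $f$ for which the law of $S_n(f):=\sum_{i=0}^{n-1}f\circ T^i$ agrees with that of a prescribed random walk up to a factor tending to one, uniformly on the whole range of the walk.

Recall that the lattice local central limit theorem for $f:X\to\Z$ is the statement
\begin{equation}\label{eq:LCLT}
\sup_{x\in\Z}\left|\sqrt n\,\mu(S_n(f)=x)-\frac{e^{-x^2/(2n\sigma^2)}}{\sqrt{2\pi\sigma^2}}\right|\xrightarrow[n\to\infty]{}0 .
\end{equation}
The error here is additive, so \eqref{eq:LCLT} gives the asymptotics of $\mu(S_n(f)=x)$ only for $x$ of order $\sqrt n$.

An ergodic system of positive entropy has i.i.d.\ factors by Sinai's theorem, and so the interest lies in zero entropy. Burton and Denker \cite{BD} found a function satisfying the central limit theorem in every aperiodic system, and Voln\'y \cite{V} obtained invariance principles. For other limit laws see \cite{TW,KVs}, and for recent almost sure invariance principles see \cite{KVa}. Kosloff and Voln\'y \cite{KV} proved that every ergodic aperiodic system has a square integrable $f:X\to\Z$ satisfying \eqref{eq:LCLT} with $\sigma^2=2(\ln2)^2$. Kosloff and Sanadhya \cite{KS} extended this to $\Z^d$, and Chandgotia, Kosloff and Sanadhya \cite{CKS} removed the ergodicity assumption. These three theorems are the closest to ours. All of them are additive and concern the Gaussian range.

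A subset of a product space $\mathsf A^n$ is called \emph{symmetric} if it is invariant under permutations of the coordinates. We prove the following.

\begin{thm*}[See Theorem \ref{thm:main}]
Let $(X,\mathcal B,\mu,T)$ be aperiodic, let $\nu$ be a probability on a standard Borel space $\mathsf A$, and let $\psi:\N\to[0,\infty)$ tend to infinity. There is a measurable $f:X\to\mathsf A$ with law $\nu$ such that for every $n\geq1$ and every symmetric Borel set $E\subset\mathsf A^n$,
\begin{equation}\label{eq:main}
\left|\mu\big((f,f\circ T,\dots,f\circ T^{n-1})\in E\big)-\nu^{\otimes n}(E)\right|\leq\frac{\psi(n)}{n}\,\nu^{\otimes n}(E).
\end{equation}
\end{thm*}

An event which depends only on $S_n(f)$ is symmetric. Thus for every probability $\nu$ on $\R^d$, with no moment or lattice assumption,
\begin{equation}\label{eq:sums}
\left|\mu(S_n(f)\in A)-\nu^{*n}(A)\right|\leq\frac{\psi(n)}{n}\,\nu^{*n}(A)\qquad\text{for all Borel }A\subset\R^d .
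\end{equation}
For instance, every aperiodic system has a function $f:X\to\{-1,0,1\}$ with
\[
\left|\frac{\mu(S_n(f)=x)}{4^{-n}\binom{2n}{n+x}}-1\right|\leq\frac{\psi(n)}n\qquad\text{for all }n\geq1\text{ and all }|x|\leq n .
\]
Together with the classical local limit theorem, \eqref{eq:sums} contains the local limit theorems of \cite{KV,KS,CKS}. It also transfers to every aperiodic system the statements which \eqref{eq:LCLT} cannot detect, such as Cram\'er's theorem, the exact large deviation asymptotics of Bahadur and Rao, and their analogues for heavy tails. The same goes for the stable, non-lattice and density forms of the local limit theorem. By \eqref{eq:main}, one function does this simultaneously for sums, extremes, quantiles and the empirical measure. We make no claim about joint laws at several different times.

As a statement about all aperiodic systems the theorem is optimal: \eqref{eq:sums} with bounded $\psi$ is impossible in any rigid system, for example in an irrational rotation (Proposition \ref{prop:rigid}). Zero entropy alone is not an obstruction. For the infinite dimensional skew shift we obtain \eqref{eq:main} with $\psi=0$ (Proposition \ref{prop:exact}).

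From \cite{V,KV} we take the plan of building $f$ out of finite valued functions which look i.i.d.\ on longer and longer windows. We use these functions to rank the points of an orbit, rather than to form a series of coboundaries, and $f$ is the limiting normalized rank. Large deviations are controlled by Proposition \ref{prop:rank}. It gives a random permutation which looks uniform on every interval, but whose atypical intervals occur mostly on one event of small probability. Its proof combines two classical devices: the linear construction of pairwise independent variables, as in \cite{J}, and the shifted dyadic grids of harmonic analysis.

\subsection*{Notation}
We write $[N]:=\{1,\dots,N\}$, $\T:=\R/\Z$, and $\lambda$ for Lebesgue measure on $[0,1]$. The letter $C$ denotes absolute constants. For $z\in[0,1]^m$ let
\[
F_z(u):=\tfrac1m\#\{i:z_i\leq u\},\qquad \Delta(z):=\sup_{u\in[0,1]}|F_z(u)-u| .
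\]
The restriction of a vector $z$ to a set $J$ of coordinates is $z_J$. For a function $g$ of finitely many variables, $\Sym g$ is its average over all permutations of the variables, and $\Sym_Jg$ is its average over the permutations of the variables in $J$.

A \emph{ranking} of a finite set $Q$ is a bijection $\rho:Q\to[|Q|]$. Let $\pi$ be an injective real function on a set containing $Q$. To \emph{reorder $\pi$ on $Q$ by $\rho$} means to give each $t\in Q$ the $\rho(t)$-th smallest element of $\pi(Q)$, leaving $\pi$ unchanged outside $Q$.

\section{Realization of arrays and a family of random rankings}
The first proposition is \cite[Proposition 2]{KV} for ergodic invertible $T$, and \cite[Proposition 3.1]{CKS} for invertible $T$. We give a short proof which needs neither assumption.

\begin{proposition}\label{prop:real}
Let $T$ be aperiodic, $\xi$ a finite measurable partition of $X$, $\kappa$ a probability on a finite set, and $l\in\N$. There is a function $g$ on $X$ such that $(g\circ T^i)_{0\leq i<l}$ is i.i.d.\ with law $\kappa$ and is independent of $\xi$.
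\end{proposition}
\begin{proof}
We begin with a standard colouring argument. Fix $0<i<l$ and put $T_1:=T^i$. Take a countable family of measurable sets $A_m$ which separates points and is closed under complements. The sets $A_m':=A_m\setminus T_1^{-1}A_m$ cover almost all of $X$, and $A_m'\cap T_1^{-1}A_m'=\emptyset$. By Poincar\'e recurrence, for almost every $x$ there is a least $m$ such that the $T_1$-orbit of $x$ visits $A_m'$ infinitely often. This $m$ is the same for $x$ and $T_1x$. Let $r(x)\geq0$ be the time of the first visit. Use three colours, according as $r(x)$ is zero, odd, or even and positive. Then $x$ and $T_1x$ have different colours. Combining these colourings for all $i$, we get $\chi:X\to[q]$ such that $\chi,\chi\circ T,\dots,\chi\circ T^{l-1}$ are almost surely distinct.

We define $g$ on $\{\chi=c\}$ for $c=1,\dots,q$ in turn. Let $\xi_c$ be the finite partition generated by $\xi$, by the functions $\chi\circ T^i$, and by the values of $g\circ T^i$ on $\{\chi\circ T^i<c\}$, for $0\leq i<l$. The measures $A\mapsto\mu(D\cap T^{-i}A)$, with $D\in\xi_c$ and $0\leq i<l$, are finite in number. They are dominated by $\mu$, which is non-atomic because $T$ is aperiodic. By Lyapunov's convexity theorem we can split $\{\chi=c\}$ into sets $X_{c,a}$, indexed by the letters $a$, so that $X_{c,a}$ has the fraction $\kappa(a)$ of the mass of $\{\chi=c\}$ for each of these measures. Put $g=a$ on $X_{c,a}$.

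Now condition on $\xi$ and on the $l$ distinct colours $\chi\circ T^i$, and reveal the variables $g\circ T^i$ in increasing order of colour. Each has conditional law $\kappa$ given the previous ones.
\end{proof}

For $a\subset[N]$ with $|a|=m$ and $z\in[0,1]^m$ define
\[
h_{N,a}(z):=\binom Nm\,\lambda^{N-m}\big\{u:\ \text{the set of ranks of the coordinates of $z$ in $(z,u)$ is }a\big\}.
\]
For an i.i.d.\ uniform vector, the order statistics are independent of the ranking. Hence $h_{N,a}$ is the density of the order statistics with indices in $a$, out of $N$ uniform variables, listed in random order. It is symmetric, it equals $1$ if $a=\emptyset$ or $a=[N]$, and its average over all $m$-element sets $a$ is $1$.

\begin{proposition}\label{prop:rank}
For every $\delta\in(0,1)$ and $N\geq0$ there is a random pair $(\sigma,\tau)$, where $\sigma$ is a ranking of $[N]$ and $\tau\in\{0,1\}$, such that $\PP(\tau=0)\leq\delta$ and the following holds for every interval $I\subset[N]$ of size $m\geq1$.
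\begin{itemize}
\item[(a)] The set $\sigma(I)$ is uniform among the $m$-element subsets of $[N]$. In particular $w_I(z):=\E[\tau\,h_{N,\sigma(I)}(z)]$ lies in $[0,1]$.
\item[(b)] If $[N]$ has at least $m$ points on each side of $I$, then $\Delta(z)^2w_I(z)\leq C/(\delta m)$ for almost every $z\in[0,1]^m$.
\end{itemize}
\end{proposition}
\begin{proof}
For $i\geq0$ and $y\in2^i\Z$ let $A(y,i):=\{y+17t:0\leq t<2^i\}$. Since $17$ is odd, these sets partition $\Z$ for each fixed $i$. For $i\geq1$ the set $A(y,i)$ is the union of its two \emph{halves} $A(y,i-1)$ and $A(y+17\cdot2^{i-1},i-1)$. Thus each residue class modulo $17$ carries its own dyadic grid. Call such a set a \emph{node} if it is contained in $[N]$. The maximal nodes partition $[N]$.

A ranking of $[N]$ is equivalent to the following data. The \emph{root datum} is the list of the sets of ranks taken by the maximal nodes. The \emph{pattern} of a node $A$ with $|A|\geq2$ is the set $s_A\subset[|A|]$ of relative ranks within $A$ taken by the first half of $A$. The ranking is uniform exactly when these data are independent and uniform. Put
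\[
\beta(s_A):=\max_{t\leq |A|}\big|\,|[t]\cap s_A|-|[t]\setminus s_A|\,\big| .
\]
If the ranking is induced by i.i.d.\ uniform variables, then $\beta(s_A)$ is $|A|/2$ times the uniform distance between the empirical distribution functions of the two halves. So $\E\beta(s_A)^2\leq2|A|$ for a uniform pattern, by Lemma \ref{lem:DKW}. Let $\eta:=\delta/34$ and call a pattern \emph{balanced} if $\beta(s_A)^2\leq2|A|/\eta$. The proportion of unbalanced patterns is at most $\eta$. We can therefore choose a map $\phi_A$ from $\T$ to the patterns of $A$ which sends Haar measure to the uniform law and takes unbalanced values only on $[0,\eta]$.

Take independent uniform elements of $\T$: one element $c_e$ for each residue $e$ modulo $17$, one element $u_A$ for each node with $|A|\geq2$, and one element $a_A$ for each maximal node. If a node $A$ in the class $e$ has halves $A_0,A_1$, put
\[
a_{A_0}:=u_A,\qquad a_{A_1}:=u_A+c_e .
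\]
Let $\sigma$ be the ranking with patterns $s_A:=\phi_A(a_A)$ and an independent uniform root datum. Let $\tau=0$ if and only if some $c_e$ lies in $[-\eta,\eta]$. Then $\PP(\tau=0)\leq\delta$, and
\begin{equation}\label{eq:force}
\text{if $\tau=1$, then no node has two halves with unbalanced patterns.}
\end{equation}

\emph{Proof of (a).} Say that a node is \emph{split} if it meets both $I$ and its complement. The set $\sigma(I)$ is determined by the root datum and the patterns of the split nodes. In a given residue class there are at most two pairs $\{t,t+17\}$ with exactly one point in $I$, and every split node contains one of them. Hence at most one node of the class has both halves split, namely the smallest node containing both pairs. Since $(u_A,u_A+c_e)$ is uniform on $\T^2$, the variables $a_A$ of the split nodes are independent and uniform. Therefore
\begin{equation}\label{eq:same}
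\begin{gathered}
\text{the joint law of $\sigma(I)$ and the patterns of the split nodes}\\
\text{is the same as for a uniform ranking.}
\end{gathered}
\end{equation}

\emph{Proof of (b).} As $\Delta,w_I\leq1$, we may assume that $m\geq408$. Write $I=[b,b+m)\cap\Z$. Choose $i$ with $\ell:=17\cdot2^i\in[2m/3,4m/3)$, so that $2^i\geq\max(16,m/26)$. Choose $y\in2^{i+1}\Z$ with $|y+\ell-(b+m/2)|\leq2^i$. The interval $[b,b+m)$ covers a terminal part of $[y,y+\ell)$ and an initial part of $[y+\ell,y+2\ell)$. Both proportions are within $1/17$ of $m/(2\ell)\in(3/8,3/4]$. It follows that $[y,y+2\ell)$ extends less than $m$ beyond $[b,b+m)$ on either side, so $A(y,i+1)$ is a node. Since $\frac1{17}+\frac1{16}<\frac18$, it also follows that $I$ covers a proportion between $1/4$ and $7/8$ of each of its halves $A',A''$. In particular both are split.

By \eqref{eq:force} we have $w_I\leq w_{A'}+w_{A''}$, where
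\[
w_A(z):=\E\big[\one_{\{s_A\text{ balanced}\}}\,h_{N,\sigma(I)}(z)\big].
\]
Fix $A\in\{A',A''\}$. By \eqref{eq:same} we may compute $w_A$ for the ranking induced by i.i.d.\ uniform variables $\zeta_1,\dots,\zeta_N$. Then, for almost every $z$, $w_A(z)$ is the probability that $s_A$ is balanced given that $\zeta_I$ is a permutation of $z$. Under this conditioning $\zeta_I$ is a uniform random permutation of $z$, and the remaining variables are i.i.d.\ uniform and independent of $\zeta_I$.

Choose $u$ with $|F_z(u)-u|\geq\Delta(z)/2$. Let $A_0,A_1$ be the halves of $A$ and put
\[
Z:=\#\{t\in A_0:\zeta_t\leq u\}-\#\{t\in A_1:\zeta_t\leq u\}.
\]
The set $I\cap A$ is an initial or terminal segment of $A$, of proportion $\theta\in[1/4,7/8]$. So the proportions of $A_0$ and $A_1$ covered by $I$ differ by $2\min(\theta,1-\theta)\geq1/4$. Thus, conditionally, $|\E Z|\geq|A|\Delta(z)/16$. Each of the two counts is the sum of a hypergeometric and an independent binomial variable and has variance at most $|A|/8$, so $\operatorname{Var}Z\leq|A|/2$. If $s_A$ is balanced, then $Z^2\leq2|A|/\eta$. Integrating $(\E Z)^2\leq2Z^2+2(Z-\E Z)^2$ over this event gives
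\[
w_A(z)\,\frac{|A|^2\Delta(z)^2}{256}\leq\frac{4|A|}{\eta}+|A| .
\]
Since $|A|\geq m/26$, this proves (b).
\end{proof}

\section{Definition of the function and the ideal case}
Let $C_0$ be the absolute constant of Proposition \ref{prop:est} below. Put $d_{-1}=d_0=p_0=1$. For $j=1,2,\dots$ in turn, set $\theta_j:=2^{-j}d_{j-2}^{-2}$ and choose an integer $p_j>p_{j-1}$ with $(1-\theta_j)^{p_j-1}\leq\theta_j$. If $j\geq2$, then choose an integer $d_{j-1}>d_{j-2}$ such that
\begin{equation}\label{eq:param}
d_{j-1}\geq2p_j\qquad\text{and}\qquad\psi(n)\geq C_0\,8^jp_j^4\,4^{p_j}\quad\text{for all }n>d_{j-1}.
\end{equation}

A \emph{letter of level $j$} is a finite valued random variable with the following independent components:
\begin{itemize}
\item two bits $\epsilon_j$ and $v_j$, with $\PP(\epsilon_j=1)=\theta_j$ and $\PP(v_j=1)=4^{-j}$;
\item for each $0\leq N\leq p_j$, a uniform ranking of $[N]$;
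\item for each $0\leq N\leq p_j$, a pair as in Proposition \ref{prop:rank} with $\delta=2^{-j}$.
\end{itemize}
Let $\kappa_j$ be its law. An \emph{array} is a family $(\omega_j(t))_{j\geq1,\,t\in\Z}$ in which $\omega_j(t)$ has law $\kappa_j$. We write $\epsilon_j(t),v_j(t)$ for the bits of $\omega_j(t)$. An array is \emph{ideal on} a set of indices $(j,t)$ if the corresponding letters are independent, and \emph{ideal} if all its letters are independent. It is \emph{admissible} if it is ideal on each of the \emph{cones}
\[
\Gamma(t):=\{(j,s):\ j\geq1,\ |s-t|\leq2p_j\},\qquad t\in\Z .
\]
We now associate a process $(Y_t)_{t\in\Z}$ to every admissible array.

\emph{Blocks.} Call $t$ a \emph{$j$-cut} if $\epsilon_j(t)=1$, or if $\epsilon_j(s)=0$ for all $t-p_j<s<t$. This has probability at most $2\theta_j$, and any $p_j$ consecutive integers include a $j$-cut. A \emph{$j$-block} is an integer interval $[c,c')$, where $c<c'$ are consecutive among the points which are $i$-cuts for some $i\geq j$. The $0$-blocks are the singletons. Blocks of different levels are regarded as different even if they coincide as sets. Every $j$-block has at most $p_j$ points and, for $j\geq1$, is a union of $(j-1)$-blocks. Let $B_j(t)$ be the $j$-block containing $t$.

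\emph{Heights.} Let $H(t):=\sup\{j:v_j(t)=1\}$, with $H(t):=0$ if there is no such $j$. For a $j$-block $B$ put
\[
U(B):=\{t\in B:H(t)\leq j\},\qquad V(B):=\{t\in B:H(t)=j\}.
\]
For $j\geq1$, the set $U(B)$ is the disjoint union of $V(B)$ and the sets $U(B')$, where $B'$ runs over the $(j-1)$-blocks in $B$.

\emph{Rankings.} Let $B=[c,c')$ be a $j$-block with $j\geq1$. Identify $U(B)$ and $V(B)$ with initial segments of $\N$ by the increasing bijections. The letter $\omega_j(c)$ then supplies a ranking $\pi_B$ of $U(B)$, from its list of uniform rankings, and a pair $(\sigma_B,\tau_B)$, in which $\sigma_B$ is a ranking of $V(B)$. We define a ranking $\rho_B$ of $U(B)$ by induction on the level. At level $0$ there is no choice. At level $j\geq1$:
\begin{quote}
start from $\pi_B$ and reorder it on $V(B)$ by $\sigma_B$; if $\tau_B=1$, reorder it also on $U(B')$ by $\rho_{B'}$, for every $(j-1)$-block $B'\subset B$.
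\end{quote}
The probabilities of the events $\{t\text{ is a $j$-cut}\}$, $\{v_j(t)=1\}$ and $\{\tau_{B_j(t)}=0\}$ are summable in $j$. So almost surely, for every $t$, the sets $U(B_j(t))$ increase to $\Z$ and $\tau_{B_j(t)}=1$ for all large $j$. Put
\begin{equation}\label{eq:Y}
Y_t:=\lim_{j\to\infty}\frac{\rho_{B_j(t)}(t)}{|U(B_j(t))|}.
\end{equation}
We show in Subsection \ref{sec:ideal} that this limit exists almost surely and that $Y_0$ depends only on the letters in $\Gamma(0)$.

\emph{The function.} By induction and Proposition \ref{prop:real}, there are functions $\bar f_j$ on $X$ such that
\begin{equation}\label{eq:sources}
\begin{gathered}
(\bar f_j\circ T^s)_{0\leq s\leq3d_j}\text{ is i.i.d.\ with law $\kappa_j$, and}\\
\text{is independent of }(\bar f_i\circ T^s)_{i<j,\ 0\leq s\leq3d_j}.
\end{gathered}
\end{equation}
Let $\omega_j(t):=\bar f_j\circ T^{t+2p_j}$, where we pass to the natural extension if $T$ is not invertible. This array is stationary. Since $4p_j\leq3d_j$, it is ideal on $\Gamma(0)$, and so it is admissible. The letters in $\Gamma(0)$ involve only non-negative powers of $T$. Hence $Y_0$ is a function on $X$, and $Y_t=Y_0\circ T^t$ for $t\geq0$. Choose a Borel map $\varphi:[0,1]\to\mathsf A$ which sends $\lambda$ to $\nu$, and define $f:=\varphi(Y_0)$.

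\begin{theorem}\label{thm:main}
The function $f$ has law $\nu$ and satisfies \eqref{eq:main} for every $n\geq1$ and every symmetric Borel set $E\subset\mathsf A^n$.
\end{theorem}

\subsubsection*{Discussion of the steps in the proof of Theorem \ref{thm:main}}
We first show that for an ideal array the unordered sample of $Y$ on an interval has exactly the i.i.d.\ law. Next let $d_{k-1}<n\leq d_k$. On the scale $n$ the levels $j\geq k$ are ideal, while we know little about the lower ones. The lower levels affect the sample on $[0,n)$ only through the two $k$-blocks at its ends. Each end separately behaves as in the ideal case, but the two ends may be correlated.

The relative error is therefore a product of two centered terms. At a sample $z$ it has size $\Delta(z)^2+1/n$, up to a factor depending on $k$. This is enough for typical samples, but it is of order one for large deviations. Here the variables $\tau_B$ intervene. By Proposition \ref{prop:rank}(b), a sample with $n\Delta(z)^2$ large forces, with high conditional probability, that $\tau_B=0$ for the surrounding $(k+2)$-block. On this event the lower levels are not used at all.

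\subsection{The law of the sample}\label{sec:ideal}
\begin{lemma}\label{lem:local}
Let $J=[s,t]$ be an integer interval and let $B=B_j(s)$ or $B=B_j(t)$. Then $U(B)$ and $\rho_B(J\cap U(B))$ are functions of the letters in $\Gamma(s)\cup\Gamma(t)$. If $J$ is a half line with endpoint $t$ and $B=B_j(t)$, they are functions of the letters in $\Gamma(t)$.
\end{lemma}
\begin{proof}
For $B=B_j(t)$, the objects $B$, $U(B)$, $V(B)$, $\pi_B$, $\sigma_B$ and $\tau_B$ depend only on letters of levels $i\geq j$ at distance at most $p_i+p_j\leq2p_i$ from $t$. Reordering on a set which is contained in $J$ or disjoint from $J$ does not change the set of ranks taken by $J$. So only those sub-blocks $B'$ of $B$ matter which contain an endpoint of $J$, and they matter only through $U(B')$ and $\rho_{B'}(J\cap U(B'))$. The lemma follows by induction on $j$.
\end{proof}

For $k\geq0$, call an array \emph{$k$-ideal} if it is admissible and its letters of level at least $k$ are independent of each other and of the family of all letters of level less than $k$. An ideal array is $k$-ideal for every $k$.

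A block $B$ is \emph{active} if $\tau_{B'}=1$ for all blocks $B'\supset B$ of higher level. Let $\one_B$ be the indicator of this event. For a given $k$ we partition $\Z$ into \emph{units}, each with a ranking:
\begin{itemize}
\item the sets $V(B)$, ranked by $\sigma_B$, for the active blocks $B$ of level greater than $k$;
\item the sets $U(B)$, ranked by $\rho_B$, for the active $k$-blocks $B$;
\item the remaining points, as singletons.
\end{itemize}
Let $\mathcal F_k$ be generated by all components of all letters except the uniform rankings of levels greater than $k$. The units and their rankings are $\mathcal F_k$-measurable.

\begin{lemma}\label{lem:units}
For a $k$-ideal array the limits \eqref{eq:Y} exist almost surely. Given $\mathcal F_k$, the process $Y$ is distributed as an i.i.d.\ uniform sequence which is reordered on each unit by the ranking of that unit.
\end{lemma}
\begin{proof}
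Condition on $\mathcal F_k$. The rankings $\pi_B$ of levels greater than $k$ are then independent and uniform. Give each unit an auxiliary uniform ranking, independently of everything else. For active $B$ of level at least $k$, define $\rho^*_B$ by the same recursion as $\rho_B$, with the auxiliary rankings in place of the rankings of the units. This is possible because the recursion at an active block refers only to active sub-blocks. By induction on the level, $\rho_B$ is obtained from $\rho_B^*$ by reordering it on each unit in $U(B)$ by the ranking of that unit.

A uniform ranking stays uniform when it is reordered on disjoint sets by independent uniform rankings. So each $\rho_B^*$ is uniform. For large $j$ the blocks $B_j(0)$ are active, and the orders defined by the $\rho^*_{B_j(0)}$ extend one another. Hence these rankings have the same joint law as the rankings of the sets $U(B_j(0))$ induced by an i.i.d.\ uniform sequence. By the Glivenko--Cantelli theorem, the limits $G_t:=\lim_j\rho^*_{B_j(0)}(t)/|U(B_j(0))|$ exist and form an i.i.d.\ uniform sequence which induces these rankings. Since $B_j(t)=B_j(0)$ for large $j$, the limits \eqref{eq:Y} exist too, and $Y$ is $G$ reordered on the units.
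\end{proof}

By Lemma \ref{lem:local} with $J=\{t\}$, the sequence in \eqref{eq:Y} is a function of the letters in $\Gamma(t)$. It converges almost surely for an ideal array, and therefore for every admissible array.

From now on $W:=\{0,\dots,n-1\}$ and $z\in[0,1]^W$. For a finite set $Q\subset\Z$ with a ranking $\rho$ write
\[
h[Q,\rho](z):=h_{|Q|,\,\rho(Q\cap W)}(z_{Q\cap W}).
\]
This equals $1$ if $Q\subset W$ or $Q\cap W=\emptyset$. Permuting the values inside each set $Q\cap W$ does not affect a symmetric event. So Lemma \ref{lem:units} shows that, for a $k$-ideal array and a symmetric Borel set $E$,
\begin{equation}\label{eq:density}
\PP(Y_W\in E)=\int_E\E\Big[\prod_{\text{units }(Q,\rho)}h[Q,\rho](z)\Big]\,dz .
\end{equation}
For a block $B$ of positive level put $h_B:=h[V(B),\sigma_B]$. The contribution of the units of the first kind to this product is
\[
\Psi_k(z):=\prod_{B\text{ of level}>k}\big(1+\one_B\,(h_B(z)-1)\big)\geq0 .
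\]

\begin{proposition}\label{prop:ideal}
For a $k$-ideal array, $\E\Psi_k(z)=1$ for all $z$. For an ideal array, $\PP(Y_W\in E)=\lambda^n(E)$ for every symmetric Borel set $E$.
\end{proposition}
\begin{proof}
Condition on all the bits $\epsilon_j(t),v_j(t)$. The pairs $(\sigma_B,\tau_B)$ of levels greater than $k$ are then independent, and only finitely many sets $V(B)$ meet $W$. Since $V(B)\cap W$ is an interval of $V(B)$, Proposition \ref{prop:rank}(a) shows that $h_B(z)$ has conditional mean $1$. The indicator $\one_B$ depends only on pairs of higher levels. Integrating out the pairs in increasing order of level gives $\E\Psi_k(z)=1$. For $k=0$ the product in \eqref{eq:density} is $\Psi_0(z)$, which gives the second claim.
\end{proof}

\section{Proof of the local limit theorem}
\begin{proposition}\label{prop:est}
There is an absolute constant $C_0$ with the following property. If $k\geq2$, $p_k<n\leq d_k$ and the array is $k$-ideal, then for every symmetric Borel set $E\subset[0,1]^W$,
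\[
|\PP(Y_W\in E)-\lambda^n(E)|\leq\frac{C_0\,8^kp_k^4\,4^{p_k}}{n}\,\lambda^n(E).
\]
\end{proposition}

\begin{proof}[Deduction of Theorem \ref{thm:main}]
The preimage of a symmetric set under $\varphi\times\dots\times\varphi$ is symmetric, so it suffices to treat $f=Y_0$ and $\nu=\lambda$. Let $k\geq1$ be minimal with $n\leq d_k$. By Lemma \ref{lem:local}, $Y_W$ is a function of the letters $\bar f_j\circ T^s$ with $0\leq s<n+4p_j$. We have $n+4p_j\leq3d_j$ for $j\geq k$, and $n+4p_j\leq3d_k$ for $j<k$. By \eqref{eq:sources}, those of these letters which have level at least $k$ are independent of each other and of the family of those which have level less than $k$. Hence the law of $Y_W$ does not change if we replace the levels $j\geq k$ of the array by an independent ideal array. The new array is $k$-ideal.

If $k=1$ it is ideal, and Proposition \ref{prop:ideal} gives \eqref{eq:main} with no error. In particular, taking $n=1$, $Y_0$ has law $\lambda$. If $k\geq2$, then $n>d_{k-1}>p_k$, and \eqref{eq:main} follows from Proposition \ref{prop:est} and \eqref{eq:param}.
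\end{proof}

We turn to the proof of Proposition \ref{prop:est}. Since $n>p_k$, the blocks $L:=B_k(0)$ and $R:=B_k(n-1)$ are distinct. Put
\[
g_L:=h[U(L),\rho_L]-1,\qquad g_R:=h[U(R),\rho_R]-1,\qquad q(z):=\E\big[\one_L\one_R\,g_L(z)g_R(z)\Psi_k(z)\big].
\]
Note that $|g_L|,|g_R|\leq2^{p_k}$. Let $q^\circ$ be the function $q$ of an ideal array. The proposition rests on two lemmas.

\begin{lemma}\label{lem:two}
For every symmetric Borel set $E$,
\[
\PP(Y_W\in E)-\lambda^n(E)=\int_E\big(q(z)-q^\circ(z)\big)\,dz .
\]
\end{lemma}
\begin{proof}
Every $k$-block other than $L$ and $R$ is contained in $W$ or disjoint from $W$. So the product in \eqref{eq:density} equals
\[
\Psi_k+\one_Lg_L\Psi_k+\one_Rg_R\Psi_k+\one_L\one_Rg_Lg_R\Psi_k .
\]
All four terms are integrable, by Proposition \ref{prop:ideal}. The variables $\Psi_k$, $\one_L$ and $\one_R$ depend only on the levels $j\geq k$. By Lemma \ref{lem:local} for half lines, $g_L$ depends only on $\Gamma(0)$ and $g_R$ only on $\Gamma(n-1)$. A $k$-ideal array is ideal on the union of the levels $j\geq k$ with any one cone. Hence each of the first three terms has the same expectation as for an ideal array. Now subtract formula \eqref{eq:density} for an ideal array, with the same $k$. Its left side is $\lambda^n(E)$ by Proposition \ref{prop:ideal}.
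\end{proof}

\begin{lemma}\label{lem:q}
For every $k$-ideal array, $|\Sym q|\leq C\,8^kp_k^4\,4^{p_k}/n$ almost everywhere.
\end{lemma}
\begin{proof}
Let $\mathcal A$ be the family of blocks of level greater than $k$ which contain $0$ or $n-1$. Then $\one_L\one_R=\prod_{B\in\mathcal A}\tau_B$. When this product is $1$, all blocks of $\mathcal A$ are active. Also $h_B=1$ for every other block of level greater than $k$. Thus
\[
\one_L\one_R\Psi_k=\prod_{B\in\mathcal A}\tau_Bh_B .
\]
Let $\mathcal G$ be generated by the letters of level at most $k$ and by all the bits $\epsilon_j(t),v_j(t)$. The functions $g_L,g_R$, the family $\mathcal A$ and the sets $V(B)$ are $\mathcal G$-measurable. Given $\mathcal G$, the pairs $(\sigma_B,\tau_B)$ with $B\in\mathcal A$ are independent and are distributed as in Proposition \ref{prop:rank}. Therefore
\begin{equation}\label{eq:q}
q(z)=\E[\Theta(z)],\qquad\Theta:=g_L\,g_R\prod_{B\in\mathcal A}w_B,\qquad w_B(z):=\E[\tau_Bh_B(z)\mid\mathcal G].
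\end{equation}
Each $w_B$ takes values in $[0,1]$ and depends only on $z_{V(B)\cap W}$. In particular $|\Theta|\leq4^{p_k}$.

Put
\[
W_0:=\{t\in W:H(t)\leq k\},\qquad W_1:=\{t\in W:H(t)=k+2\},\qquad\gamma:=\PP(H(0)=k+2).
\]
Since $\sum_j4^{-j}=1/3$, we have $\PP(H(0)\leq k)\geq2/3$ and $\gamma\geq\frac23\,4^{-k-2}$. Let $\mathcal E\in\mathcal G$ be the event that
\begin{itemize}
\item[(i)] the interval $[-4n,5n)$ contains no $i$-cut with $i\geq k+2$;
\item[(ii)] $|W_0|\geq n/2$ and $\gamma n/2\leq|W_1|\leq2\gamma n$;
\item[(iii)] each of $[-4n,0)$ and $[n,5n)$ contains at least $2\gamma n$ points of height $k+2$.
\end{itemize}
Condition (i) fails with probability at most $18n\sum_{i\geq k+2}\theta_i\leq18n/d_k^2\leq18/n$. The counts in (ii) and (iii) involve only levels greater than $k$, so they are binomial. Chebyshev's inequality now gives
\begin{equation}\label{eq:bad}
\PP(\mathcal E^c)\leq C\,4^k/n .
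\end{equation}

Fix an outcome in $\mathcal E$ and let $B^*:=B_{k+2}(0)\in\mathcal A$. By (i) we have $V(B^*)\cap W=W_1$. By (i)--(iii), $V(B^*)$ has at least $|W_1|$ points on each side of $W_1$. So Proposition \ref{prop:rank}(b), with $\delta=2^{-k-2}$, gives
\begin{equation}\label{eq:detect}
\Delta(z_{W_1})^2\,w_{B^*}(z)\leq C\,2^k/|W_1|\qquad\text{for almost every }z .
\end{equation}
The exceptional null set can be chosen independently of the outcome, since there are only countably many possibilities for $W_1$ and $V(B^*)$.

The functions $g_L$ and $g_R$ depend on disjoint sets of coordinates in $W_0$, while no $w_B$ depends on a coordinate in $W_0$. By Lemma \ref{lem:U},
\[
|\Sym_{W_0}\Theta(z)|\leq4p_k^4\,4^{p_k}\Big(\Delta(z_{W_0})^2+\frac1{|W_0|}\Big)w_{B^*}(z).
\]
By the triangle inequality,
\[
\Delta(z_{W_0})^2\leq3\Delta(z_{W_1})^2+3\|F_{z_{W_1}}-F_z\|_\infty^2+3\|F_{z_{W_0}}-F_z\|_\infty^2 .
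\]
We apply \eqref{eq:detect} to the first term, use $w_{B^*}\leq1$ for the others, and average over all permutations of $z$. Under this averaging $z_{W_0}$ and $z_{W_1}$ are samples without replacement from $z$. Since $\Sym=\Sym\circ\Sym_{W_0}$, Lemma \ref{lem:DKW} and (ii) show that on $\mathcal E$, for almost every $z$,
\[
|\Sym\Theta(z)|\leq Cp_k^4\,4^{p_k}\Big(\frac{2^k}{|W_1|}+\frac1{|W_0|}\Big)\leq\frac{C\,8^kp_k^4\,4^{p_k}}n .
\]
On $\mathcal E^c$ we use $|\Theta|\leq4^{p_k}$. The lemma follows from \eqref{eq:q} and \eqref{eq:bad}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:est}]
As $E$ is symmetric, we may replace $q-q^\circ$ by $\Sym q-\Sym q^\circ$ in Lemma \ref{lem:two}. Lemma \ref{lem:q} applies to both terms.
\end{proof}

\section{The order of the error}
Recall that $T$ is \emph{rigid} if there are $r_i\to\infty$ such that $g\circ T^{r_i}\to g$ in $L^2(\mu)$ for every $g\in L^2(\mu)$.

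\begin{proposition}\label{prop:rigid}
Let $T$ be rigid and let $\nu$ be a probability on $\R$ with variance $\sigma^2\in(0,\infty)$. There is no measurable $f:X\to\R$ which satisfies \eqref{eq:sums} for all large $n$ with a constant in place of $\psi(n)$.
\end{proposition}
\begin{proof}
Suppose that \eqref{eq:sums} holds for $n\geq n_0$ with the constant $K$. After a translation, $\nu$ is centered. Integrating $x^2$ shows that $M(n):=\|S_n(f)\|_2^2$ satisfies $|M(n)-n\sigma^2|\leq K\sigma^2$ for $n\geq n_0$. Let $m\geq n_0$ and $r\geq m+n_0$. Splitting $S_{r+m}(f)$ at the times $m$ and $r$ and using stationarity, we get
\[
2\int S_m(f)\cdot S_m(f)\circ T^r\,d\mu=M(r+m)-2M(r)+M(r-m)\leq4K\sigma^2 .
\]
Letting $r\to\infty$ along a rigidity sequence gives $M(m)\leq2K\sigma^2$. This is false for large $m$.
\end{proof}

Let $\alpha$ be irrational. The \emph{infinite dimensional skew shift} is the map
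\[
T(x_1,x_2,x_3,\dots):=(x_1+\alpha,\ x_2+x_1,\ x_3+x_2,\dots)
\]
of $\T^\N$ with Haar measure. It is ergodic \cite{F}, and it has zero entropy as an inverse limit of successive circle extensions of a rotation. Zero entropy processes with a finite order of independence are well known, see for example \cite{Fl}. In this system they can be used as the levels of our array.

\begin{proposition}\label{prop:exact}
For the infinite dimensional skew shift and every $\nu$, there is a function $f$ which satisfies \eqref{eq:main} with $\psi=0$. In particular, if $\nu$ is a probability on $\R^d$, then $S_n(f)$ has law exactly $\nu^{*n}$ for every $n$.
\end{proposition}
\begin{proof}
Take the parameters of Section 3 for any admissible $\psi$, say $\psi(n)=n$. Put $r_j:=8p_j+2$ and $m_j:=r_1+\dots+r_j$, with $m_0:=0$. Let $\omega_j(t):=\varphi_j\big((T^tx)_{m_j}\big)$, where $\varphi_j$ sends Haar measure on $\T$ to $\kappa_j$. For $t\in\Z$,
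\[
(T^tx)_m=\binom tm\alpha+\sum_{i=0}^{m-1}\binom ti x_{m-i}.
\]
So the levels below $j$ depend only on $x_1,\dots,x_{m_{j-1}}$. For distinct integers $t_1,\dots,t_{r_j}$, the integer matrix with entries $\binom{t_a}{i}$, $1\leq a\leq r_j$, $0\leq i<r_j$, is nonsingular by the Vandermonde determinant. The corresponding endomorphism of $\T^{r_j}$ therefore preserves Haar measure. Hence any $r_j$ letters of level $j$ are independent, with law $\kappa_j$, given all the lower levels. It follows that the array is ideal on the union of any two cones.

The unordered sample $\{Y_t:t\in W\}$ is the limit of the sets $\rho_B(W)/|U(B)|$ along $B=B_j(0)$. By Lemma \ref{lem:local} it is a function of the letters in $\Gamma(0)\cup\Gamma(n-1)$. So it has the same law as for an ideal array. Apply Proposition \ref{prop:ideal} and take $f:=\varphi(Y_0)$.
\end{proof}

\section{Appendix}
We collect two estimates on empirical distributions. The first follows from the Dvoretzky--Kiefer--Wolfowitz inequality and from Hoeffding's comparison of sampling with and without replacement \cite{H}.

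\begin{lemma}\label{lem:DKW}
If $y$ is an i.i.d.\ sample of size $m$ from a distribution function $F$, then $\E\|F_y-F\|_\infty^2\leq1/m$. If $z\in[0,1]^n$ and $J$ is a uniform $m$-element subset of $[n]$, then $\E\|F_{z_J}-F_z\|_\infty^2\leq1/m$.
\end{lemma}
\begin{proof}
By \cite{M}, $\PP(\|F_y-F\|_\infty>u)\leq2e^{-2mu^2}$ for all $u>0$. Integration gives the first claim. For the second, draw $m$ independent uniform indices from $[n]$ and let $y$ be the corresponding sample from $z$. Complete the set of drawn indices to an $m$-element set $J$ by adding uniformly chosen new indices. By symmetry $J$ is uniform, and given $J$ each of its elements is drawn once on average. So $F_{z_J}=\E[F_y\mid J]$, and the claim follows from Jensen's inequality and the first part.
\end{proof}

\begin{lemma}\label{lem:U}
Let $N,N'\leq p$, $a\subset[N]$ and $b\subset[N']$. Let $J,J'$ be disjoint subsets of $[m]$ of sizes $|a|$ and $|b|$, and put $g(y):=(h_{N,a}(y_J)-1)(h_{N',b}(y_{J'})-1)$ for $y\in[0,1]^m$. Then
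\[
|\Sym g(y)|\leq4p^4\,4^p\Big(\Delta(y)^2+\frac1m\Big).
\]
\end{lemma}
\begin{proof}
We have $0\leq h_{N,a}\leq2^p$, so $|g|\leq4^p$. In the definition of $h_{N,a}(z)$, fix $u$ and all coordinates of $z$ but one. The set of ranks of $z$ changes only when the moving coordinate passes a coordinate of $u$. Hence $h_{N,a}$, which is continuous, has total variation at most $p\,2^p$ in each variable.

For a function $\phi$ of bounded variation, Koksma's inequality \cite[Chapter 2, Theorem 5.1]{KN} states that $|\int\phi\,dF_y-\int\phi\,d\lambda|$ is at most $\Delta(y)$ times the total variation of $\phi$. Replacing $dF_y$ by $d\lambda$ in one variable at a time, and using $\int h_{N,a}\,d\lambda^{|a|}=1$, we get
\[
\Big|\int(h_{N,a}-1)\,dF_y^{\otimes|a|}\Big|\leq p^2\,2^p\,\Delta(y),
\]
and similarly for $b$. The product of these two integrals is the mean of $g$ when its $|a|+|b|$ arguments are drawn from $y$ with replacement. Without replacement the mean is $\Sym g(y)$. A repetition occurs with probability at most $2p^2/m$, so the two means differ by at most $4p^2\,4^p/m$.
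\end{proof}

\end{document}
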